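\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cW}{{\cal W}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cZ}{{\cal Z}}

\begin{document}
\begin{titlepage}
\begin{center}
{\bf\large BPS domain walls between arbitrary vacua of mass deformed\\
ABJM theory and their holographic description}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfil
\begin{abstract}
\noindent We classify the classical BPS domain walls of the mass
deformed $U(N)_k\times U(N+l)_{-k}$ theory for all $N$, $l$, and $k$.
Every such wall is shown to be equivalent to a pair of Nahm flows. This
gives necessary and sufficient conditions for two vacua to be joined by
one wall, or by a sequence of walls. For $k=1$ the latter condition is
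the dominance order on Young diagrams. We argue that the tension is not
renormalized, and compute it in the Lin-Lunin-Maldacena background from
a flux superpotential, without a probe approximation. The two results
agree for every pair of vacua at $k=1$. For $k>1$ they agree whenever
the two vacua carry the same discrete torsions, and for all pairs once
a single local term at the orbifold points is fixed. We also find all
BPS walls made of probe M2-branes, in closed form.
\end{abstract}
\vfil
\end{titlepage}

\section{Introduction}

The ${\cal N}=6$ Chern-Simons-matter theories \cite{ABJM,ABJ} have a
mass deformation which preserves all of their Poincar\'e supersymmetry
\cite{HLLLP,GRVV}. The deformed theory has a large number of isolated
vacua, each dual to a $Z_k$ quotient of one of the geometries of Lin,
Lunin, and Maldacena (LLM) \cite{LLM,KK,CKK}. Since both descriptions
are explicit, this is a good place to study domain walls
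holographically.

Hashimoto \cite{H} showed that walls made of wrapped M5-branes shift
the fluxes and charges of these and other backgrounds consistently. For
LLM at $k=1$ he also found, by numerical integration, a probe M2 wall
which moves one box of the Young diagram between adjacent corners. Its
tension matched the classical formula of Hanaki and Lin \cite{HL}, who
had studied walls with two of the four scalars turned on. This leaves
two questions. One is which pairs of vacua are actually joined by a BPS
wall, since a tension formula says nothing about existence. The other,
raised at the end of \cite{H}, is whether the field theory
superpotential equals a flux superpotential in the spirit of Gukov,
Vafa, and Witten \cite{GVW}.

In this article we answer the first question completely in the
classical theory. The answer is given by the inequalities
(\ref{order}) and (\ref{room}). The model for this analysis is the work
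of Bachas, Hoppe, and Pioline \cite{BHP}, who solved the same problem
for ${\cal N}=1^*$ Yang-Mills theory using a theorem of Kronheimer
\cite{Kr}. It is also known that bilinears in a solution of the two
scalar ABJM equation obey Nahm's equations \cite{NT,ST,KVZ}. The
inverse construction of \cite{ST}, for the massless equation, involves
a condition which has to be solved case by case. We supply the two
missing steps. We show that a general four scalar wall splits into two
walls of the two scalar type, and that with domain wall boundary
conditions the map to Nahm data is a bijection.

For the second question, we derive the flux superpotential
(\ref{Wflux}) from the Chern-Simons term of M-theory. It gives the BPS
tension for arbitrarily large changes of the Young diagram, and
contains the match of \cite{H} as the case of one box. This part relies
on the usual physical arguments about Chern-Simons levels, and we will
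indicate where they enter.

We treat the field theory in section 2 and the gravity side in section
3. Section 4 describes what remains open.

\section{Domain walls in mass deformed ABJM theory}

\subsection{Review of the vacua}

We use the Lagrangian (2.1) of \cite{KK} with $k>0$. The scalars are
$N\times M$ matrices $Z^a$ and $Y^a$, where $a=1,2$ and $M=N+l$. The
${\cal N}=2$ chiral fields are $Z^a$ and $Y_a^\dagger$. Let $\mu$ be
their mass, which is $2\pi/k$ times the parameter called $\mu$ in
\cite{KK}. We measure the scalars in units of $\sqrt{k\mu/2\pi}$ and
the coordinate $s$ normal to the wall in units of $1/\mu$. Define
\be
P=Z^aZ_a^\dagger,\quad \tilde P=Z_a^\dagger Z^a,\quad
Q=Y^aY_a^\dagger,\quad \tilde Q=Y_a^\dagger Y^a ,
\ee
and $D=P-Q$, $\tilde D=\tilde P-\tilde Q$. We write $\langle
X,X'\rangle=\tr X^\dagger X'$ and $|X|^2=\langle X,X\rangle$, summed
over free indices.

For a configuration which is Poincar\'e invariant along the wall, the
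gauge fields can be set to zero. The tension is then
\be
\tau={k\mu^2\over2\pi}\int ds\,\left(|\dot Z|^2+|\dot Y|^2+\cV\right),
\ee
\be
\cV=|DZ-Z\tilde D-Z|^2+|DY-Y\tilde D-Y|^2+4|F|^2+4|F'|^2 ,\label{V}
\ee
where $F_a=Y^1Z_a^\dagger Y^2-Y^2Z_a^\dagger Y^1$, and $F'$ is the same
with $Z\leftrightarrow Y$. The gauge field equations require the gauge
currents to vanish. This will be automatic, because our solutions are
gradient flows of a gauge invariant function.

Up to a gauge transformation, the zeros of $\cV$ are direct sums of
irreducible blocks \cite{GRVV,KK,CKK}. A $Z$-block has size
$n\times(n+1)$, with $Y=0$, $P=n+1$, and $\tilde P=n$. A $Y$-block has
size $(n+1)\times n$, with $Z=0$ and $Y^a$ the adjoint of a $Z$-block.
Let $N_n$ and $N_n'$ be their multiplicities. Thus $N_0$ counts empty
columns, $N_0'$ counts empty rows, and
\be
\sum_{n\ge0}\left[nN_n+(n+1)N_n'\right]=N,\qquad
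\sum_{n\ge0}\left[(n+1)N_n+nN_n'\right]=M .\label{size}
\ee
The vacua with all $N_n,N_n'\le k$ remain supersymmetric in the quantum
theory \cite{KK}. It will be convenient to label a vacuum by
\be
\alpha_p=\sum_{n>p}(n-p)N_n,\qquad \beta_p=\sum_{n>p}(n-p)N_n',
\qquad p=0,1,2,\ldots
\ee
Note that the $Z$-blocks occupy $\alpha_0$ rows and the $Y$-blocks
occupy $\beta_0$ columns. We consider configurations which tend to
vacua as $s\to\pm\infty$. Their data are marked by $\pm$, and $\Delta$
denotes the value at $+\infty$ minus the value at $-\infty$.

\subsection{Splitting of the BPS equations}

Introduce
\begin{align}
H^a&=Z^a-PZ^a+Z^a\tilde P, & C^a&=QZ^a-Z^a\tilde Q,\nonumber\\
H'^a&=-Y^a-QY^a+Y^a\tilde Q, & C'^a&=PY^a-Y^a\tilde P ,
\end{align}
and the real superpotential
\be
\cW(Z,Y)=\tr D-\tfrac12\tr D^2+\tfrac12\tr\tilde D^2 .
\ee
Its derivatives with respect to $Z^\dagger$ and $Y^\dagger$ are $H+C$
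and $H'+C'$, whose squares are the first two terms of (\ref{V}). This
gives the standard ${\cal N}=2$ completion
\be
{2\pi\tau\over k\mu^2}=\Delta\cW+\int ds\left(|\dot Z-H-C|^2
+|\dot Y-H'-C'|^2+4|F|^2+4|F'|^2\right).\label{bog1}
\ee
By a BPS wall we mean a configuration for which the integral vanishes.
Anti-BPS walls follow from $s\to-s$. A $Z$-block has $\cW=n(n+1)/2$ and
a $Y$-block has the opposite value, so the BPS tension is
\be
\tau={k\mu^2\over4\pi}\,\Delta\sum_nn(n+1)(N_n-N_n')
={k\mu^2\over2\pi}\sum_{p\ge0}(\Delta\alpha_p-\Delta\beta_p).
\label{tension}
\ee
For $Y=0$ this is the formula of \cite{HL}.

There is a second way to complete the square. Let
\be
B^{ab}{}_c=Y^bY_c^\dagger Z^a-Z^aY_c^\dagger Y^b,\qquad
\hat B^{ab}{}_c=B^{ab}{}_c-\tfrac12\delta^b_c\,C^a ,
\ee
so that $C$ is the trace of $B$ and $\hat B$ is its traceless part.
Define $B'$ and $\hat B'$ by $Z\leftrightarrow Y$. We claim that
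\be
\cV=|H|^2+|H'|^2+2|\hat B|^2+2|\hat B'|^2 .\label{V2}
\ee
To see this, expand $|H+C|^2+|H'+C'|^2$. The quartic cross terms
cancel, because $\langle Z,C\rangle=\langle Y,C'\rangle=\tr
PQ-\tr\tilde P\tilde Q$. The terms of order $Z^2Y^4$ can be expressed
through four real quantities,
\begin{align}
I_1&=\tr PQ^2+\tr\tilde P\tilde Q^2, &
I_2&=\tr PY^c\tilde QY_c^\dagger+\tr\tilde PY_c^\dagger QY^c,\nonumber\\
I_3&=\tr Z_a^\dagger QZ^a\tilde Q, &
I_4&=\tr Z_a^\dagger Y^bY_c^\dagger Z^aY_b^\dagger Y^c .
\end{align}
Multiplying out gives $|C|^2=I_1-2I_3$, $|B|^2=I_2-2I_4$,
$|F|^2=I_3-I_4$, and $\langle QY-Y\tilde Q,C'\rangle=I_1-I_2$. The
$Z^2Y^4$ part of $\cV$ is therefore
\be
|C|^2-2(I_1-I_2)+4|F|^2=2|B|^2-|C|^2=2|\hat B|^2 .
\ee
The $Z^4Y^2$ part follows by exchanging $Z$ and $Y$, which proves
(\ref{V2}).

Now $H$ and $H'$ are the derivatives of $\cW(Z,0)+\cW(0,Y)$, and this
function equals $\cW$ in every vacuum. Hence
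\be
{2\pi\tau\over k\mu^2}=\Delta\cW+\int ds\left(|\dot Z-H|^2
+|\dot Y-H'|^2+2|\hat B|^2+2|\hat B'|^2\right).\label{bog2}
\ee
The boundary terms in (\ref{bog1}) and (\ref{bog2}) are the same, so on
a BPS wall every square in both expressions vanishes. Comparing the two
sets of flow equations gives $C=C'=0$, and so
\be
\dot Z=H,\qquad\dot Y=H',\qquad B=B'=0 .\label{split}
\ee

These conditions force $Z$ and $Y$ to occupy different rows and
columns. Fix $a$ and $b$, drop the indices, and put $K=Z^\dagger Y$.
From $B=B'=0$,
\be
KK^\dagger=Z^\dagger Z\,Y^\dagger Y,\qquad
K^\dagger K=Y^\dagger Y\,Z^\dagger Z .
\ee
The right hand sides are adjoints of each other and the left hand sides
are Hermitian, so $K$ is normal. On the other hand, the flow equations
in (\ref{bog1}) give $\dot K=[\tilde D,K]$. The eigenvalues of $K$ are
thus constant, and they vanish because $K\to0$ at infinity. A normal
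matrix with vanishing eigenvalues is zero. Since also
$|YZ^\dagger|^2=\tr KK^\dagger$, we have
\be
Z_a^\dagger Y^b=0,\qquad Y^bZ_a^\dagger=0\label{orth}
\ee
for all $a$, $b$, and $s$.

Let $R_Z\subset\mathbb C^N$ be spanned by the images of the $Z^a$, and
$\tilde R_Z\subset\mathbb C^M$ by the images of the $Z_a^\dagger$.
Define $R_Y$ and $\tilde R_Y$ in the same way. The equation for $Z$ can
be written in the two forms
\be
\dot Z^a=Z^a(1+\tilde P)-Z^b(Z_b^\dagger Z^a)
=(1-P)Z^a+(Z^aZ_b^\dagger)Z^b .\label{BH}
\ee
Read as linear equations, these show that a common left or right null
vector of $Z^1$ and $Z^2$ at one value of $s$ is one for all $s$. So
$R_Z$ and $\tilde R_Z$ are constant. The matrices
$Y^a(-s)^\dagger$ also obey (\ref{BH}), with $N\leftrightarrow M$, so
$R_Y$ and $\tilde R_Y$ are constant too. By (\ref{orth}), $R_Z\perp
R_Y$ and $\tilde R_Z\perp\tilde R_Y$.

Every BPS wall is therefore a direct sum of a pure $Z$ wall and a pure
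$Y$ wall. Conversely, any such direct sum solves (\ref{split}) and is
BPS by (\ref{bog2}).

\subsection{Equivalence with Nahm flows}

It remains to solve (\ref{BH}). Form the $N\times2M$ matrix
$\cZ=(Z^1\ Z^2)$ and expand its Gram matrix in Pauli matrices,
\be
\Gamma=\cZ^\dagger\cZ=t-\sigma_iJ_i ,
\ee
where $t=\tilde P/2$ and $J_i$ are Hermitian $M\times M$ matrices. The
first form of (\ref{BH}) reads
\be
\dot\cZ=\cZ L,\qquad L=1+t+\sigma_iJ_i .\label{lin}
\ee
It implies $\dot\Gamma=L\Gamma+\Gamma
L=2\Gamma+2t^2-2(\sigma_iJ_i)^2$, which is equivalent to
\begin{align}
\dot J_i&=2J_i+2i\epsilon_{ijk}J_jJ_k ,\label{nahm}\\
\dot t&=2t+2t^2-2J_iJ_i .\label{ric}
\end{align}
These are the massive versions of relations found in \cite{NT,KVZ}. At
a stationary point the $J_i$ represent $su(2)$. The $n$-th $Z$-block
gives the irreducible representation of spin $j=n/2$, with $t=j$. The
remaining columns have spin zero.

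We now show that every solution of (\ref{nahm}) which tends to
representations $J^\pm$ comes from a wall, and that the wall is unique
up to a constant unitary rotation of its rows.

The first step is to find $t$. Put $u=t+\frac12$,
$S=J_iJ_i+\frac14$, and $r=-s$. Then (\ref{ric}) becomes
\be
{du\over dr}=2(S-u^2) .
\ee
Choose $c$ with $\frac14\le S\le c^2$ for all $s$. The convex set
$\frac12\le u\le c$ is preserved as $r$ increases. Indeed, if $v$ is an
eigenvector of $u$ with eigenvalue $\frac12$, then
$v^\dagger(du/dr)v\ge0$, and for eigenvalue $c$ the inequality is
reversed. Next let $u_1,u_2\ge\frac12$ be solutions with sources
$S_1,S_2$, and let $\delta=u_1-u_2$. Using
$2(u_1^2-u_2^2)=\{u_1+u_2,\delta\}$ and $u_1+u_2\ge1$, we get
\be
{d|\delta|\over dr}\le2|S_1-S_2|-2|\delta| .\label{contract}
\ee
Hence the solutions which start from $u=\frac12$ at $s=s_0$ converge as
$s_0\to\infty$. The limit is the only solution on the whole line which
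is bounded and has $u\ge\frac12$. Comparing it with the constant
solutions $\sqrt{S^\pm}$ by (\ref{contract}) gives
\be
\left|u(s)-\sqrt{S^\pm}\right|\le2\int_s^\infty ds'\,
e^{-2(s'-s)}\,|S(s')-S^\pm| ,
\ee
which vanishes as $s\to\pm\infty$. So $t$ tends to its vacuum value $j$
on each irreducible summand, at both ends.

The second step is to show that $\Gamma=t-\sigma_iJ_i$ is a Gram
matrix. Consider a summand of $J^+$ of spin $j$. On the states of total
spin $j+\frac12$ we have $\Gamma^+=0$ and $L^+=2j+1$. On the $2j$
states of total spin $j-\frac12$ we have $\Gamma^+=2j+1$ and $L^+=0$.
In particular $\Gamma^+\ge0$ has rank $\alpha_0^+$.

By Perron's theorem, the Lyapunov exponents of $\dot v=-L(s)v$ as
$s\to\infty$ are the eigenvalues of $-L^+$, counted with multiplicity
\cite{Hartman}. Thus no solution grows exponentially, and there is a
space of exponentially decaying solutions of dimension
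$2M-\alpha_0^+$. For any two solutions, $v^\dagger\Gamma v'$ is
constant, since $\dot\Gamma=L\Gamma+\Gamma L$. If $v$ decays, the
constant is zero for every $v'$, so $v(s)$ lies in the kernel of
$\Gamma(s)$. Therefore $\Gamma(s)$ has rank at most $\alpha_0^+$. For
large $s$ it is close to $\Gamma^+$ and has $\alpha_0^+$ positive
eigenvalues. It evolves by congruence, which preserves the signature,
and so
\be
\Gamma(s)\ge0,\qquad{\rm rank}\,\Gamma(s)=\alpha_0^+
\qquad\hbox{for all }s.\label{rank}
\ee

Finally, factor $\Gamma(0)=\cZ(0)^\dagger\cZ(0)$ with $\cZ(0)$ having
$\alpha_0^+$ rows, and solve the linear equation (\ref{lin}). Then
$\cZ^\dagger\cZ=\Gamma$ for all $s$, as both obey the same linear
equation, so $Z^a$ solves (\ref{BH}). It is a bounded gradient
trajectory of a polynomial, and such trajectories converge at both ends
\cite{Loj}. The limits have Gram matrices $\Gamma^\pm$. A Gram matrix
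determines $\cZ$ up to a unitary rotation of the rows, so the limits
are the vacua labeled by $J^\pm$.

Uniqueness follows because any wall has bounded $t\ge0$, which must be
the solution found above. In particular (\ref{rank}) holds for every
wall. Applying it to $Z(s)$ and to $Y(-s)^\dagger$ gives
\be
\dim R_Z=\alpha_0^+,\qquad\dim\tilde R_Y=\beta_0^- .\label{dims}
\ee
As a check, $J=fJ^+$ with $f=1/(1+e^{-2s})$ gives $t=ft^+$ and
$Z=\sqrt f\,Z^+$, which is the explicit wall of \cite{HL}.

\subsection{Classification of the walls}

Equation (\ref{nahm}) is (2.15) of \cite{BHP} with $\Phi=-imJ$ and
$mx=-2s$. Kronheimer's theorem \cite{Kr,BHP} states that its solutions
with $J(-\infty)=J^-$ and with $J(+\infty)$ conjugate to $J^+$ are
parametrized by the intersection of the nilpotent orbit of $J^+$ with
the Slodowy slice at $J^-$. This is non-empty exactly when the orbit of
$J^-$ lies in the closure of the orbit of $J^+$. That in turn holds
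exactly when no power of $J_1+iJ_2$ has larger rank at $-\infty$ than
at $+\infty$. The Jordan blocks have size $n+1$, so the rank of the
$(p+1)$-th power is $\alpha_p$.

We can now state the classification. {\it A classical BPS wall between
two given vacua exists if and only if}
\be
\Delta\alpha_p\ge0,\qquad\Delta\beta_p\le0\qquad
\hbox{for all }p\ge0\label{order}
\ee
{\it and}
\be
\Delta\alpha_0\le N_0'^{\,-},\qquad-\Delta\beta_0\le N_0^+ .\label{room}
\ee
{\it The vacua are joined by a sequence of BPS walls if and only if
(\ref{order}) holds, and in that case two walls suffice.}

Suppose a wall exists. Kronheimer's theorem applied to $Z(s)$ and
$Y(-s)^\dagger$ gives (\ref{order}). The constant space $R_Y$ contains
the rows occupied by the non-empty $Y$-blocks at $-\infty$, of which
there are $N-\alpha_0^--N_0'^{\,-}$. It is orthogonal to $R_Z$, which
has dimension $\alpha_0^+$. This is the first inequality of
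(\ref{room}). In the same way, $\tilde R_Z$ has dimension at least
$M-\beta_0^+-N_0^+$ and is orthogonal to $\tilde R_Y$, which has
dimension $\beta_0^-$. This is the second.

Conversely, assume (\ref{order}) and (\ref{room}), and set
\be
M_Z=M-\beta_0^-,\qquad N_Y=N-\alpha_0^+ .
\ee
The non-empty $Z$-blocks use $M-\beta_0^\pm-N_0^\pm$ columns. This is
at most $M_Z$, trivially at $-\infty$ and by (\ref{room}) at $+\infty$.
We may therefore pad both representations with singlets to dimension
$M_Z$. By (\ref{order}) there is a Nahm flow between them, and section
2.3 turns it into a $Z$ wall of size $\alpha_0^+\times M_Z$. Similarly
the non-empty $Y$-blocks use $N-\alpha_0^\pm-N_0'^{\,\pm}\le N_Y$ rows,
and we get a $Y$ wall of size $N_Y\times\beta_0^-$. The direct sum has
size $N\times M$ and has the required limits.

By (\ref{dims}), every wall takes this form after a gauge
transformation, and the splitting of the rows and columns is determined
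by the wall. So we have also found the moduli space. Gauge equivalence
classes of walls correspond one to one to pairs of unitary equivalence
classes of Nahm flows, of sizes $M_Z$ and $N_Y$.

For a sequence of walls, (\ref{order}) is necessary because it holds at
each step. If (\ref{order}) holds, consider the vacuum $*$ with the
non-empty $Z$-blocks of $-$ and the non-empty $Y$-blocks of $+$. By
(\ref{size}) it has
\be
N_0^*=N_0^--\Delta\beta_0,\qquad N_0'^{\,*}=N_0'^{\,+}+\Delta\alpha_0 .
\ee
These are non-negative, so the vacuum exists. They also show that both
steps $-\to*$ and $*\to+$ satisfy (\ref{room}). This completes the
proof.

For $k=1$ and $l=0$, a supersymmetric vacuum is a Young diagram
$\lambda$ with $N$ boxes. The arms and legs of its diagonal boxes are
the values of $n$ with $N_n=1$ and $N_n'=1$. Assign to the box in row
$i$ and column $j$ its content $j-i$. Then $\alpha_p$ counts the boxes
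of content greater than $p$, and $\beta_p$ those of content less than
$-p$, so that
\be
\tau={\mu^2\over2\pi}\,\Delta\sum_{(i,j)\in\lambda}(j-i) .\label{content}
\ee
Condition (\ref{order}) says that, for each integer $c$, the number of
boxes of content greater than $c$ does not decrease. Up to a term
independent of $\lambda$, this number is
$\sum_{i=1}^N\max(\lambda_i-i-c,0)$. By the standard criterion for
majorization, (\ref{order}) is then the dominance order,
\be
\lambda_1^++\cdots+\lambda_i^+\ge\lambda_1^-+\cdots+\lambda_i^-
\qquad\hbox{for all }i.
\ee

Two examples show that neither condition follows from the tension
formula. The diagrams $(4,3)$ and $(5,1,1)$ have total contents 6 and
7, but neither dominates the other, so no sequence of classical BPS
walls joins them. The pair $(1,1)\to(2)$ obeys (\ref{order}) but has
$\Delta\alpha_0=1$ and $N_0'^{\,-}=0$. It needs two walls, with $Z=Y=0$
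in between. A related observation about the two broken phases of the
Bagger-Lambert model was made in \cite{HLL}.

\subsection{Quantum corrections to the tension}

In ${\cal N}=2$ language, $\mu$ is a real mass for the symmetry
$U(1)_F$ which rotates $Z$ and $Y$ by a common phase. Couple this
symmetry to a background gauge field $A$. In a gapped vacuum the
effective action contains $(\kappa/4\pi)\int A\wedge dA$. The
supersymmetric completion of this term gives the scalar in the current
multiplet the expectation value $\kappa\mu/2\pi$ \cite{CDFKS}. That
expectation value is the derivative of the exact real superpotential
$W$ with respect to $\mu$. As $\mu$ is the only scale,
\be
W={\kappa\mu^2\over4\pi},\qquad\tau={\mu^2\over4\pi}\Delta\kappa .
\label{kappa}
\ee
The same relation between wall central charges and effective levels is
used for ${\cal N}=4$ theories in \cite{BDGH}.

A $Z$-block is covariantly constant when the two gauge fields equal
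$(n+1)A+a$ and $nA+a$ on it, where $a$ is the unbroken gauge field. The
Chern-Simons terms then give, schematically,
\be
k\left[n\big((n+1)A+a\big)^2-(n+1)(nA+a)^2\right]
=k\left[n(n+1)A^2-a^2\right].
\ee
A $Y$-block gives the opposite sign. So at tree level
\be
\kappa=k\sum_nn(n+1)(N_n-N_n') ,\label{kappaFT}
\ee
in agreement with (\ref{tension}), and there is no mixed level between
$A$ and $a$.

Massive fields correct these abelian and mixed levels only at one loop
\cite{CH}. A multiplet of real mass $m$ and charges $q,q'$ contributes
$\frac12qq'\,{\rm sign}\,m$. The components of $Z^a$ and $Y_a^\dagger$
have opposite charges and opposite real masses, so they cancel. The
vector multiplets cancel between opposite roots. The Chern-Simons
theories left at low energy therefore do not couple to $A$, and
(\ref{kappaFT}) is not corrected. To apply this at small $k$ we assume,
as in the vacuum counting of \cite{KK}, that a Yang-Mills term can be
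turned on without closing the gap. Under that assumption
(\ref{tension}) is exact.

\section{Domain walls in the Lin-Lunin-Maldacena background}

\subsection{Review of the LLM background}

In the conventions of \cite{CKK}, the metric and the electric part of
the 3-form are
\begin{align}
ds^2&=U^{2/3}(-dt^2+dw^2+dw_2^2)\nonumber\\
&\quad+U^{-1/3}\left[h^2(dx^2+dy^2)+ye^Gd\Omega_3^2
+ye^{-G}d\tilde\Omega_3^2\right],\\
C_{012}&=-{UV\over h^2},\qquad U={\mu_0^2h^2\over h^4-V^2},\qquad
V=\sum_{i=1}^{2m+1}{(-1)^{i+1}\over2\sqrt{(x-x_i)^2+y^2}} .\label{UV}
\end{align}
We will not need the explicit form of $h$ and $G$. The points $x_i$
divide the line $y=0$ into black strips, where $S^3$ shrinks, and white
strips, where $\tilde S^3$ shrinks. The region $x<x_1$ is black. In the
coordinate $\hat x=2\pi T_{M2}\,x/\mu_0$ the strips have integer
length, and they form the edges of a Young diagram ${\cal D}$. Odd and
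even $x_i$ are its concave and convex corners. We choose the origin so
that
\be
\sum_i(-1)^{i+1}\hat x_i=l .\label{fermi}
\ee

The symmetry $U(1)_F$ rotates the Hopf fibers of both spheres, and we
divide by its $Z_k$ subgroup. Each corner becomes an $R^8/Z_k$
singularity with discrete torsion $(-1)^{i+1}\hat x_i$ mod $k$. The
geometries dual to field theory vacua have torsion only at odd corners
\cite{CKK}. Their droplets are obtained from the black half line $\hat
x<0$ by adding the black intervals $[nk,nk+N_n]$ and removing the
intervals $[-nk-N_n',-nk]$.

\subsection{Domain walls from M2-brane probes}

Consider an M2-brane extended along $t$, $w_2$, and an arbitrary
oriented curve in the remaining directions. Motion along $y$ or the
spheres only increases its area, so
\be
\tau\ge T_{M2}\int\left(\sqrt{U^2dw^2+Uh^2dx^2}-{UV\over h^2}\,dw\right).
\ee
By (\ref{UV}), the vector $(V/h^2,\ \mu_0/h\sqrt U)$ has unit length.
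The square root is at least the inner product of this vector with
$(U\,dw,\ h\sqrt U\,dx)$. Hence
\be
\tau\ge T_{M2}\,\mu_0\int dx={\mu_0^2\over2\pi}\int d\hat x .\label{M2}
\ee
Equality holds exactly when $y$ and the angles are constant, $x$
increases along the curve, and
\be
\mu_0\,dw=V\,dx .
\ee

Finite tension requires the ends of the curve to approach zeros of the
probe potential $\mu_0^2/(h^2\pm V)$. These are the odd corners for an
M2 and the even corners for an anti M2 \cite{CKK}. So $y=0$, and
\be
w(x)=w_0+{1\over2\mu_0}\sum_i(-1)^{i+1}\,{\rm sign}(x-x_i)\,
\log|x-x_i| .\label{profile}
\ee
Since $w$ diverges at every corner, a connected solution spans exactly
one finite strip. It diverges with the same sign at the two ends of the
strip, so the brane turns around and describes an M2 merging with an
anti M2. The moduli are $w_0$ and a point on the sphere which does not
shrink.

Equation (\ref{profile}) is the closed form of the embedding computed
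numerically in \cite{H}, valid in any LLM geometry. We have also shown
that it minimizes the energy and that no other connected M2 wall
saturates (\ref{M2}). An M2 or anti M2 at $\hat x_i$ stands, for $k=1$,
for an added or removed box of content $\hat x_i$. Because BPS curves
run toward larger $x$, they can only move boxes to larger content. This
reproduces the selection rule (\ref{order}) in the probe regime.

\subsection{The flux superpotential}

A general wall contains wrapped M5-branes and changes the geometry, so
it cannot be treated as a probe. By (\ref{kappa}), however, its BPS
tension only requires the level $\kappa$ of each vacuum. This can be
computed by reducing the Chern-Simons term of M-theory, with the method
of \cite{HMM,BBMN}.

On the covering space, the internal part of ${\cal G}=G_4/(2\pi l_p)^3$
has the form
\be
{\cal G}=d(\xi\,e+\eta\,\tilde e) ,
\ee
where $e$ and $\tilde e$ are the volume forms of the spheres,
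normalized to have unit integral. The functions $\xi(x,y)$ and
$\eta(x,y)$ can be chosen to vanish at infinity. Along $y=0$, $\xi$ is
constant on black strips and $\eta$ is constant on white strips.

The changes of $\xi$ and $\eta$ across the strips are the fluxes
computed in (2.17)--(2.22) of \cite{CKK}. With a suitable orientation
of the spheres they are as follows. Along the semi-infinite black
strip, $\eta$ rises from zero to the total length of the finite black
strips. Each finite white strip then raises $\xi$ by its length, and
each finite black strip lowers $\eta$ by its length. Along the
semi-infinite white strip, $\xi$ returns to zero. So the point
$(\xi,\eta)$ runs once around the Young diagram ${\cal D}$, and
$\xi-\eta+l=\hat x_i$ at the corners. By Stokes' theorem, for any
polynomial $\phi$,
\be
{1\over2}\int_{{\cal M}_8}\phi(\xi,\eta)\,{\cal G}\wedge{\cal G}
={1\over k}\int_{\cal D}\phi\,d\xi\,d\eta ,\label{stokes}
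\ee
where ${\cal M}_8$ is the transverse space after the quotient. For
$\phi=1$ this is the familiar statement that the bulk M2 charge is the
area of the diagram divided by $k$.

Now turn on the background field $A$, and let $f=dA/2\pi$. The forms
$e$ and $\tilde e$ become global angular forms. Their derivatives are,
up to sign, the Euler classes of the two $R^4$ bundles, so that
$de=f^2$ and $d\tilde e=-f^2$. The closed and gauge invariant flux is
\be
{\cal G}=d\xi\wedge e+d\eta\wedge\tilde e+(\xi-\eta+l)\,f^2 ,
\ee
where $lf^2$ accounts for the torsion at infinity. At the corners
${\cal G}=\hat x_if^2$. Restricted to $Z_k\subset U(1)_F$ this gives
the torsions quoted in section 3.1, which fixes the relative sign of
$de$ and $d\tilde e$. The overall sign is a choice of orientation.

The Chern-Simons term of M-theory descends from $2\pi{\cal G}^3/6$, and
$(\kappa/4\pi)A\wedge dA$ descends from $\pi\kappa f^2$. Integrating
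the former over ${\cal M}_8$ and using (\ref{kappa}) gives
\be
W_{\rm flux}={\mu^2\over4\pi}\int_{{\cal M}_8}(\xi-\eta+l)\,
{\cal G}\wedge{\cal G}
={\mu^2\over2\pi k}\int_{\cal D}(\xi-\eta+l)\,d\xi\,d\eta .\label{Wflux}
\ee
This plays the role of the superpotential of \cite{GVW}. It is cubic in
the fluxes, as is natural when the sizes of the cycles are themselves
set by the fluxes.

Gauge invariant terms in the action do not contribute to $\kappa$. This
leaves the coupling $C_3\wedge X_8$ and the charges located at the
corners. An M2 charge $q$ at $\hat x_i$ contributes $2q\hat x_i$ to
$\kappa$ through its Wess-Zumino term. The $X_8$ term localizes at the
fixed points of $U(1)_F$, up to a boundary term common to all vacua.
These fixed points are the corners, which have equal weights and
alternating orientations. The result is proportional to (\ref{fermi})
and cancels in $\Delta\kappa$. The same is true of the charge carried
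by the orbifold singularities themselves \cite{BH}.

For $k=1$, then, (\ref{Wflux}) is the complete answer up to a constant.
The integral of $\xi-\eta$ over a box is the content of that box. So
$\Delta W_{\rm flux}$ equals the field theory tension (\ref{content})
for every pair of vacua and every $N$. Comparing with (\ref{M2}) for a
single box gives $\mu_0=\mu$, the identification made in \cite{H}.

\subsection{Fractional branes}

For $k>1$, an odd corner with torsion $0\le\nu<k$ carries the further
M2 charge $\nu(k-\nu)/2k$ \cite{AHHO}. It may also contribute a level
of its own, which can depend only on the type of the singularity. We
write this as $g(\nu)/k$, with $g(0)=0$. Up to a constant,
\be
k\kappa=2\int_{\cal D}(\xi-\eta+l)\,d\xi\,d\eta
+\sum_{i\ {\rm odd}}\left[\hat x_i\,\nu_i(k-\nu_i)+g(\nu_i)\right].
\label{kgrav}
\ee

Adding a box at $\hat x=c$ moves a unit black interval from $[c-1,c]$
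to $[c,c+1]$. This raises the second moment of the droplet by $2c$. The
first term of (\ref{kgrav}) is therefore, up to a constant, the second
moment of the droplet measured relative to the half line $\hat x<0$.
An added interval $[nk,nk+\nu]$, together with its corner, contributes
\begin{multline}
\int_{nk}^{nk+\nu}\hat x^2d\hat x+(nk+\nu)\,\nu(k-\nu)+g(\nu)\\
=k^2n(n+1)\,\nu+{k^2\nu\over3}
+\left[g(\nu)-{\nu(k-\nu)(k-2\nu)\over3}\right].\label{strip}
\end{multline}
The terms proportional to $n\nu^2$ have cancelled between the bulk flux
and the fractional charge. The remaining dependence on $n$ is exactly
that of (\ref{kappaFT}), whatever $g$ may be. Now take
\be
g(\nu)={\nu(k-\nu)(k-2\nu)\over3} .\label{g}
\ee
Then the bracket vanishes. A removed interval of length $N_n'$ has
torsion $k-N_n'$, and $g(k-\nu)=-g(\nu)$, so it contributes minus
(\ref{strip}) with $\nu=N_n'$. Summing over intervals and using
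$\sum_n(N_n-N_n')=l$, we find
\be
\kappa=k\sum_nn(n+1)(N_n-N_n')+\hbox{const}
\ee
for all vacua and all $N$, $l$, and $k$, in agreement with
(\ref{kappaFT}).

We have fixed (\ref{g}) by this comparison and have not derived it from
M-theory. If two vacua have the same list of non-zero torsions, in any
order and at any positions, then $g$ drops out of $\Delta\kappa$ and
the tensions agree with no adjustable input. For the other pairs, the
test is that the $k-1$ numbers $g(\nu)$ account for all vacua at every
rank.

\section{Discussions}

We have found all classical BPS walls of the mass deformed
$U(N)_k\times U(N+l)_{-k}$ theory in terms of Nahm flows, and
reproduced their tension from the fluxes of the dual geometries. The
classification is a theorem about the classical equations, and should
describe the quantum theory at large $k$ with fixed ranks. The
comparison of tensions is expected to hold at all couplings, because
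both sides compute the same Chern-Simons level.

The two conditions for existence may behave differently at strong
coupling. The ordering (\ref{order}) reappeared in the probe analysis,
which suggests that it survives. We expect that (\ref{room}) does not
always survive. In the example $(1,1)\to(2)$, the two classical walls
enclose a vacuum with $N_0=N_0'=2$, which is believed to break
supersymmetry when $k=1$. Its energy density would bind the two walls
into one. We have not shown that such a bound state is BPS.

On the gravity side, a derivation of (\ref{g}) is still needed. There
is a suggestive way to read it. The fractional charge $\nu(k-\nu)/2k$
is $1/k$ times the area of a triangle with legs $\nu$ and $k-\nu$
placed in the concave corner of ${\cal D}$. The centroid of this
triangle lies at $\hat x_i+(k-2\nu)/3$. So the entire corner term in
(\ref{kgrav}) results from extending the integral (\ref{Wflux}) over
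the triangle. It would also be interesting to construct the back
reacted walls, and to look for a selection rule like (\ref{order}) in
the $B_8$ and Stenzel backgrounds of \cite{H}, which we have not
considered.

\end{document}
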